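\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hb}{\overline{\mathbf H}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Toledo invariants of pinched surface groups\\
in the complex hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Toledo invariants of the discrete faithful representations
of a closed surface group into $\mathrm{PU}(2,1)$ that make a given system of
disjoint simple closed curves parabolic. Each possible value is attained by a
geometrically finite group whose quotient is a plane bundle over the surface.
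For a single curve, all nonmaximal values occur.
\end{abstract}

\section{Introduction}

In real hyperbolic $3$-space, any system of disjoint curves on a surface can
be pinched. In the complex hyperbolic plane the possibility of pinching turns
out to depend on the component of the representation space, and in this paper
we find exactly how.

Let $M$ be a closed oriented surface of genus $g\ge 2$, and let
$G=\mathrm{PU}(2,1)$ act on $\HH=\mathbf H^2_{\C}$, normalized to have
holomorphic sectional curvature $-1$. The Toledo invariant of
$\rho\co\pi_1(M)\to G$ is $\tau(\rho)=\frac1{2\pi}\int_M f^*\omega$, where
$\omega$ is the K\"ahler form and $f\co\widetilde M\to\HH$ is equivariant.
It lies in $\frac23\Z$, satisfies $|\tau|\le 2g-2$, and distinguishes the
components of $\Hom(\pi_1(M),G)$ \cite{Tol,GKL,Xia}. If $|\tau|=2g-2$, then
$\rho$ is an isomorphism onto a cocompact lattice in the stabilizer of a
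complex geodesic \cite{Tol}, so there are no parabolics.

W.~Goldman, M.~Kapovich and B.~Leeb \cite{GKL} realized all even values of
$\tau$ by convex cocompact representations. Nonintegral values were obtained
in certain genera by S.~Anan'in, C.~Grossi and N.~Gusevskii \cite{AGG,AG}, and
near the maximum, in large genus, by S.~Bronstein \cite{Bro}.
The first examples with parabolics are due to I.~Belegradek \cite{Bel}. He
pinched one separating curve, with $\tau=0$ and with quotient diffeomorphic to
the tangent bundle of $M$. He remarked that the method extends to some systems
of curves, and left open which nonzero Toledo invariants are compatible with
accidental parabolics. We answer this question for every system of curves.

A {\it multicurve} is a set $C$ of disjoint, essential, pairwise nonisotopic
simple closed curves on $M$. We say that $\rho$ {\it pinches} $C$ if $\rho$ is
faithful, discrete and geometrically finite, and the maximal parabolic
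subgroups of its image are exactly the conjugates of the groups
$\langle\rho(\gamma)\rangle$, $\gamma\in C$. Thus pinching the empty
multicurve means being faithful and convex cocompact. The Euler number of a
quotient which is a plane bundle over $M$ is the self-intersection number of a
section, in the complex orientation. With this convention the tangent bundle
in \cite{Bel} has Euler number $2g-2$.

\begin{thm}\label{main}
Let $C$ be a nonempty multicurve, and let $k_{\rm odd}$, $k_{\rm even}$ be the
numbers of components of $M\setminus C$ of odd and of even Euler
characteristic. For $\tau\in\frac23\Z$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $|\tau|\le 2g-2-\frac13(k_{\rm odd}+2k_{\rm even})$.
\item[\rm(b)] Some faithful representation $\pi_1(M)\to G$ with Toledo
invariant $\tau$ sends every curve of $C$ to a parabolic element.
\item[\rm(c)] Some representation with Toledo invariant $\tau$ pinches $C$, is
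a limit of convex cocompact representations, and has quotient diffeomorphic to
the plane bundle over $M$ with Euler number $2g-2-\frac32|\tau|$.
\end{enumerate}
\end{thm}

For one curve, separating or not, (a) reads $|\tau|\le 2g-2-\frac23$. So
{\it every simple closed curve can be pinched in every nonmaximal component},
and the theorem of \cite{Bel} is the case of a separating curve and $\tau=0$.
For larger multicurves there is an obstruction. For example, a pants
decomposition can be pinched exactly when $|\tau|\le\frac23(2g-2)$.

We can also say which bundles of nonnegative Euler number occur.

\begin{thm}\label{euler}
Let $C$ be a multicurve, possibly empty, let $\tau\in\frac23\Z$, and let
$e\ge0$ be an integer. There is a representation that pinches $C$, has Toledo
invariant $\tau$, and whose quotient is the plane bundle over $M$ with Euler
number $e$, if and only if
\[\tfrac32|\tau|+e\le 2g-2\qquad\mbox{and}\qquad\tfrac32\tau\equiv e\pmod 2.\]
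\end{thm}

The inequality had been observed in known examples, see \cite{Bot}. We do not
determine all the possibilities for $e<0$. The existence statements in both
theorems come from the following one.

\begin{thm}\label{constr}
Let $C\subset C'$ be multicurves, possibly empty, and let $S_1,\dots,S_k$ be
the surfaces obtained by cutting $M$ along $C'$. Let $m_i$ be integers with
$|m_i|<\frac32|\chi(S_i)|$. Then there is a representation $\rho$ that pinches
$C$, has $\tau(\rho)=\frac23\sum m_i$, and whose quotient is the plane bundle
over $M$ with Euler number $2g-2-\sum|m_i|$. It is a limit of convex cocompact
representations with the same two invariants.
\end{thm}

To prove it we build, over each $S_i$, a complex hyperbolic manifold fibred by
complex geodesics, whose peripheral holonomies are horizontal translations.
We then separate neighbouring pieces by a long vertical translation and join
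them. This last idea is Belegradek's. Fibrations by complex geodesics are used
in \cite{AGG}. Our pieces come from variations of Hodge structure of type
$(1,1,1)$, which are well known \cite{Sim,LM}, although we construct them
directly. Deducing discreteness from a nowhere vanishing component of a Higgs
field goes back to S.~Filip \cite{Fil}, and is developed in
\cite{Zha,LZ,BDL}. For $C'=\emptyset$, Theorem~\ref{constr} puts a convex
cocompact representation in every nonmaximal component, a question left open
in \cite{Bro}. That special case is close to the works just cited, and we
claim no priority for it.

The implication (b)$\Rightarrow$(a) rests on a Milnor--Wood inequality with
correction terms at the punctures. It is proved with ideal triangles, in the
tradition of \cite{Tol,GP}. Compare \cite{BIW} for the Toledo invariant of a
surface with boundary, and \cite{DT} for a refined inequality in
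$\mathrm{PSL}(2,\R)$.

\section{Horizontal flows in the Siegel domain}\label{sec:flows}

Our reference for complex hyperbolic geometry is \cite{Gol}. Give $\C^3$ the
form $\langle z,z'\rangle=z_1\bar z_1'-z_0\bar z_2'-z_2\bar z_0'$. The negative
lines $[1:w_1:w_2]$ form the Siegel domain
$\HH=\{|w_1|^2<w_2+\bar w_2\}$. Let $\Hb$ be its closure in $\C P^2$, let
$\infty=[0:0:1]$, and let $Y=\Hb\setminus\{\infty\}$. Define
\begin{gather*}
H_r(w_1,w_2)=(w_1+r,\ w_2+rw_1+r^2/2),\\
V_t(w_1,w_2)=(w_1,\ w_2+it),\qquad
R_\theta(w_1,w_2)=(e^{2\pi i\theta}w_1,\ w_2).
\end{gather*}
A parabolic element of $G$ is conjugate either to some $R_\theta V_t$ with
$t\neq0$, or to $H_1$. The second case occurs exactly when it lifts to a
unipotent matrix with a single Jordan block. In particular $H_{-1}$ is
conjugate to $H_1$. The centralizer of $H_1$ consists of the elements
$H_rV_t$. The stabilizer in $G$ of a boundary point is solvable.

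For $\eps\ge0$ let $H^\eps_r$ be the one-parameter subgroup of $G$ given by
\[\dot w_1=1+\eps w_1,\qquad \dot w_2=w_1+2\eps w_2 ,\]
so that $H^0_r=H_r$. Let $Y_\eps$ be the complement in $\Hb$ of its fixed
points, and let $\Pi_\eps\co Y_\eps\to Q_\eps$ be the projection to the space
of orbits. This is a principal $\R$-bundle. The half-space
\[P=\{(w_1,w_2)\in Y\co \mathrm{Re}\,w_1=0\}\cong\R^2\times[0,\infty)\]
meets each orbit in $\{1+\eps\,\mathrm{Re}\,w_1>0\}\subset Y$ once and
transversally. We thus regard $P$ as an open subset of $Q_\eps$, and the
projection $\Pi_\eps\co\{1+\eps\,\mathrm{Re}\,w_1>0\}\to P$ depends smoothly
on $\eps\ge0$.

We have $Q_0=P$, a closed $3$-ball with one boundary point deleted, on which
$V_t$ acts properly. For $\eps>0$ the flow is conjugate to
$(e^{\eps r}w_1,e^{2\eps r}w_2)$, so $Q_\eps\cong Y\cap\{|w_2|=1\}$ is a
closed $3$-ball.

Call a smooth compact disc $\Sigma\subset P$ {\it neat} if it meets
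$\partial P$ transversally and exactly in $\partial\Sigma$. By Alexander's
theorem a neat disc cuts off from $P$ a compact ball $K(\Sigma)$. Moreover, if
$K(\Sigma^+)$ and $K(\Sigma^-)$ are disjoint, then the region of
$Q_\eps\setminus\partial Q_\eps$ between $\Sigma^+$ and $\Sigma^-$ is
diffeomorphic to $\R^2\times[0,1]$, with $\R^2\times\{0,1\}$ corresponding to
the interiors of the two discs.

\section{Families of complex geodesics}

Let $\mathcal P$ be the space of positive lines in $\C^3$. For
$p\in\mathcal P$, the closed disc $D(p)=\mathbb P(p^\perp)\cap\Hb$ is the
closure of a complex geodesic. Let $p$ be a smooth map from a surface $X$ to
$\mathcal P$, lifted locally to unit vectors, and write $p'(\xi)$ for the
component of $dp(\xi)$ in $p^\perp$. We call $p$ {\it spacelike} if $p'(\xi)$
is a negative vector for every $\xi\ne0$. This is a $C^1$-open condition, and
it gives $X$ the metric $|\xi|^2=-\langle p'(\xi),p'(\xi)\rangle$. Put
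\[\overline E=\{(s,z)\co s\in X,\ z\in D(p(s))\},\qquad \dev(s,z)=z,\]
and let $E=\dev^{-1}(\HH)$ be the corresponding bundle of open discs.

\begin{lem}\label{fib}
If $p$ is spacelike, then $\dev\co\overline E\to\Hb$ is a local
diffeomorphism. If in addition $X$ is connected and complete, then $\dev$ is
injective and maps $E$ onto $\HH$.
\end{lem}
\begin{proof}
The form on $p^\perp$ has signature $(1,1)$, so a negative vector of $p^\perp$
is not orthogonal to any $z\in D(p)$. Hence
$\xi\mapsto\langle z,p'(\xi)\rangle$ is a real isomorphism $T_sX\to\C$. The
first claim follows by solving $\langle z,p(s)\rangle=0$ for $s$.

Along a path $(s,z)$ in $E$, normalize $\langle z,z\rangle=-1$ and
$\dot z\perp z$. The reverse Cauchy--Schwarz inequality in $p^\perp$ and the
usual one in $z^\perp$ give
\[|\dot s|\le|\langle z,p'(\dot s)\rangle|=|\langle\dot z,p\rangle|
\le\langle\dot z,\dot z\rangle^{1/2}.\]
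So if $X$ is complete, paths in $\HH$ lift to $E$, and $E\to\HH$ is a
covering, hence a diffeomorphism. A local diffeomorphism that is injective on
$E$ is injective on $\overline E$.
\end{proof}

Let $S$ be a compact connected oriented surface with $\chi(S)<0$. Suppose that
each boundary curve $\gamma$ has been given a direction and a number
$\eps\ge0$. A {\it block} over $S$ is a representation
$\sigma\co\pi_1(S)\to G$ with an equivariant spacelike map
$p\co\widetilde S\to\mathcal P$, subject to the following condition. Each
$\gamma$ has a lift, parametrized by $r\in\R$ so that $\gamma$ acts by
$r\mapsto r+1$, and a {\it normalization} $h\in G$ such that
\begin{enumerate}
\item[(B1)] $h\sigma(\gamma)h^{-1}=H^\eps_1$ and $hp(r)=H^\eps_rhp(0)$;
\item[(B2)] $hD(p(0))$ lies in $\{1+\eps\,\mathrm{Re}\,w_1>0\}\subset Y$, and
$\Pi_\eps$ embeds it as a neat disc $\Sigma\subset P$;
\item[(B3)] $\Pi_\eps\circ h\circ\dev$ maps a neighbourhood of
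$\{0\}\times D(p(0))$ in $\overline E$ into $K(\Sigma)$.
\end{enumerate}

A block has two numerical invariants. Choose a section of
$E/\pi_1(S)\to S$ which is invariant under the flows $h^{-1}H^\eps_rh$ over
the boundary. Along it we have the complex tangent bundle of $E/\pi_1(S)$, and
the vertical bundle, which we orient so that base and fibre together give the
complex orientation. The flows trivialize both bundles over $\partial S$. Let
$c$ be the relative first Chern number of the first bundle, and $e$ the
relative Euler number of the second. Any two such sections are homotopic, so
$c$ and $e$ are well defined, and they are constant in continuous families of
blocks.

\section{Existence of blocks}

\begin{thm}\label{block}
If $m\in\Z$ and $|m|<\frac32|\chi(S)|$, then there is a block over $S$ with
all $\eps$ equal to $0$, with $\sigma$ faithful, and with $c=-m$ and
$e=|\chi(S)|-|m|$.
\end{thm}

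\begin{proof}
Complex conjugation commutes with $H_r$ and preserves $P$ and the orientation
of $\HH$. It changes the sign of $c$ and preserves $e$. So we assume $m\ge0$.
Let $X$ be the interior of $S$ with a complete hyperbolic metric of finite
area and Laplacian $\Delta$. Fix a set $Z\subset X$ of $m$ points.

\smallskip
{\it Step 1: a Toda system.} Since $4\pi m<3\,\mathrm{Area}(X)$, there is a
smooth compactly supported function $q$ with $0\le q<3$ and $\int q=4\pi m$.
Solving Poisson's equation on the conformal compactification of $X$, we get
$f\le0$ with $\Delta f=4\pi\delta_Z-q$. It is bounded in the cusps, and
$f-2\log|w|$ is smooth in a holomorphic coordinate $w$ centred at a point of
$Z$. We claim that the system
\begin{equation}\label{toda}
\Delta u=4e^u-2e^{f+v}-2,\qquad \Delta v=4e^{f+v}-2e^u-2+q
\end{equation}
has a bounded smooth solution with $u\ge-\log2$.

Let $\mathcal R=(4-\Delta)^{-1}$, an operator with positive kernel and
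$\mathcal R4=1$. We look for a fixed point of
$(u,v)\mapsto(\mathcal R\Phi_1,\mathcal R\Phi_2)$, where
\[\Phi_1=4u-4e^u+2e^{f+v}+2,\qquad \Phi_2=4v-4e^{f+v}+2e^u+2-q .\]
On the region $u\le0$, $v\le-f$, both $\Phi_i$ are nondecreasing in $u$ and in
$v$, so there $\Phi_1\le0$ and $\Phi_2\le-4f-q$. The function
$\bar v=\mathcal R(-4f-q)$ is bounded, because $f$ is bounded apart from
logarithmic poles, and $\bar v=-f-4\pi\mathcal R\delta_Z\le-f$. Thus our map
is monotone on this region and sends it into $\{u\le0,\ v\le\bar v\}$. Start
from $u_0=-\log 2$ and a constant $v_0<0$ with $4e^{v_0}\le3-\max q$. Then
$\Phi_1\ge4u_0$ and $\Phi_2\ge4v_0$, so the iterates increase. They are
uniformly bounded, their limit is a fixed point, and it is smooth by elliptic
regularity. This proves the claim.

\smallskip
{\it Step 2: a spacelike map.} Write the metric locally as $\lambda|dw|^2$,
$w=x+iy$, and let $\eta$ be a local holomorphic function with divisor $Z$.
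Define smooth positive functions $a,b$ and forms $\varphi,\psi$ by
\[a^2=\tfrac12\lambda e^u,\quad b^2|\eta|^2=\tfrac12\lambda e^{f+v},\quad
\varphi=a\,dw,\quad\psi=b\eta\,dw.\]
Define real forms $\alpha_j$ by $\alpha_1-\alpha_0=*d\log a$,
$\alpha_0-\alpha_2=*d\log b$ and $\sum\alpha_j=0$, where $*dx=dy$. Consider
the following equations for an orthonormal frame $F=(\ee_0,\ee_1,\ee_2)$ of
$\C^3$ with $\ee_0$ negative:
\begin{equation}\label{frame}
\begin{gathered}
d\ee_0=i\alpha_0\ee_0+\varphi\,\ee_1+\bar\psi\,\ee_2,\\
d\ee_1=i\alpha_1\ee_1+\bar\varphi\,\ee_0,\qquad
d\ee_2=i\alpha_2\ee_2+\psi\,\ee_0 .
\end{gathered}
\end{equation}
Their integrability conditions are
\[d\varphi=i(\alpha_0-\alpha_1)\wedge\varphi,\quad
d\psi=i(\alpha_2-\alpha_0)\wedge\psi,\quad
i\,d\alpha_1=\bar\varphi\wedge\varphi,\quad
i\,d\alpha_2=\psi\wedge\bar\psi .\]
The first two hold by the choice of the $\alpha_j$. The last two amount to
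\[(\partial_x^2+\partial_y^2)\log a=4a^2-2b^2|\eta|^2,\qquad
(\partial_x^2+\partial_y^2)\log b=4b^2|\eta|^2-2a^2,\]
which is (\ref{toda}), because
$(\partial_x^2+\partial_y^2)\log\lambda=2\lambda$.

Changing $w$ or $\eta$ only multiplies the $\ee_j$ by functions of modulus
one. So the lines $L_j=\C\ee_j$ are defined on all of $\widetilde X$, and are
equivariant for some $\sigma\co\pi_1(S)\to G$. By (\ref{frame}) the map
$p=L_1$ is spacelike. Its metric is $\frac12e^u\ge\frac14$ times the
hyperbolic one, and so is complete.

\smallskip
{\it Step 3: the cusps.} Lift a cusp to $\{y>y_0\}$ in the upper half-plane,
with deck transformation $w\mapsto w+1$, and take $\eta=1$. Comparing with a
fixed frame, regard $F$ as a map to $\mathrm{SU}(2,1)$. Then
\[F(w+1)=\mu F(w),\qquad F^{-1}dF=(A\,dx+B\,dy)/y,\]
with $\mu$ constant and $A,B$ periodic in $x$. High in the cusp, $u$ and $f+v$
are bounded solutions of an elliptic system with constant coefficients on the
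hyperbolic plane. By interior estimates, $A$, $B$ and their derivatives with
respect to $y\partial_x$ and $y\partial_y$ are bounded. In particular $A$ and
$B$ differ by $O(1/y)$ from their values at $x=0$. Integrating along a
horocycle gives
\begin{equation}\label{mono}
F(iy)^{-1}\mu F(iy)=I+A(iy)/y+O(y^{-2}).
\end{equation}
Letting $y\to\infty$ shows that $\mu$ is unipotent. So $\mu=\exp\nu$ with
$\nu$ nilpotent, and $yF(iy)^{-1}\nu F(iy)=A(iy)+O(1/y)$. By (\ref{frame}),
the entry of $A^2$ in position $(1,2)$ is $\frac12e^{(u+f+v)/2}$, which is
bounded away from $0$. Hence $\nu^2\ne0$, and $\exp(r\nu)$ is conjugate to
$H_r$, as well as to $H_{-r}$.

We now make the frame invariant under this flow. Let
$\widehat F(x+iy)=\exp(x\nu)F(iy)$. By the estimates above,
$\widehat F^{-1}d\widehat F-F^{-1}dF$ has hyperbolic norm $O(1/y)$. The map
$J=F^{-1}\widehat F$ is periodic and equals $I+O(1/y)$, and therefore
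$|dJ|=O(1/y)$ too. Let $\beta$ be a smooth function equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. Replace $F$ by
$F\exp(\beta(y/y_1)\log J)$. This changes $F^{-1}dF$ by $O(1/y_1)$ in the
hyperbolic norm. So for large $y_1$ the new map $p=L_1$ is still equivariant,
spacelike and complete, and the new frame equals $\widehat F$ for $y\ge2y_1$.
Do this in every cusp, and identify $S$ with $X$ truncated at $y=3y_1$.

By Lemma~\ref{fib}, $\dev\co E\to\HH$ is an equivariant diffeomorphism, where
$E$ is taken over all of $\widetilde X$. Thus $\sigma$ is faithful. Choose $h$
conjugating the flow $\exp(\pm r\nu)$ to $H_r$, with the sign given by the
direction of the boundary curve. Then (B1) holds, and we apply $h$ to
everything.

Let $\mathcal B=\{y\ge3y_1\}$. The discs $D(p(w))$, $w\in\partial\mathcal B$,
are the $H_r$-translates of one of them. By Lemma~\ref{fib} they are disjoint,
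so they miss $\infty$, and they are transverse to the flow. This gives (B2).
The two components of $\HH\setminus\Pi_0^{-1}(\Sigma)$ are the images of the
parts of $E$ over the interior and over the complement of $\mathcal B$. By
(\ref{mono}), the first contains points $L_0(iy)$ whose displacement under
$H_1$ tends to $0$. But this displacement is bounded below on
$\HH\cap\Pi_0^{-1}(K(\Sigma))$, since it is flow-invariant, positive, and
tends to infinity at $\partial P$. So it is the second component that lies
over $K(\Sigma)$, which is (B3).

\smallskip
{\it Step 4: the invariants.} Use the section $L_0$. The complex tangent
bundle along it is $\Hom(L_0,L_1\oplus L_2)$, and the vertical bundle is
$\Hom(L_0,L_2)$. The latter carries its complex orientation, because
$\varphi$ has type $(1,0)$. We need degrees relative to the frames in the
cusps, and Step~3 changed these frames only by a homotopy.

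The cotangent bundle $T^*X$ has degree $|\chi(S)|$ relative to $dw$. The form
$\varphi$ is a nowhere vanishing section of $T^*X\otimes\Hom(L_0,L_1)$, and
$\psi$ is a section of $T^*X\otimes\Hom(L_2,L_0)$ with $m$ simple positive
zeros. Both are positive multiples of $dw$ in the cusps. Hence
\[\deg\Hom(L_0,L_1)=-|\chi(S)|,\qquad\deg\Hom(L_0,L_2)=|\chi(S)|-m,\]
and the values of $c$ and $e$ follow.
\end{proof}

\begin{lem}\label{deform}
A block as in Theorem~\ref{block}, with any choice of normalizations, extends
to a continuous family of normalized blocks, parametrized by all sufficiently
small values $\eps_1,\dots,\eps_n\ge0$ on the boundary curves
$\gamma_1,\dots,\gamma_n$.
\end{lem}
\begin{proof}
Assume $n>0$. A nontrivial element commuting with $H_1$ fixes only $\infty$.
Since $\sigma(\pi_1(S))$ is not solvable, its centralizer is therefore
trivial. So, with $\mathfrak g$ the Lie algebra of $G$, duality gives
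$H^2(S,\partial S;\mathfrak g)\cong H^0(S;\mathfrak g)^*=0$, and
$H^1(S;\mathfrak g)\to H^1(\partial S;\mathfrak g)$ is onto. This says that
\[\Hom(\pi_1(S),G)\times G^n\to G^n,\qquad
(\sigma,(h_j))\mapsto(h_j\sigma(\gamma_j)h_j^{-1})\]
is a submersion at the given point. Hence there are $\sigma_\eps$ and
$h_{j,\eps}$, smooth in $\eps=(\eps_j)$, with
$h_{j,\eps}\sigma_\eps(\gamma_j)h_{j,\eps}^{-1}=H^{\eps_j}_1$.

The associated flat $\mathcal P$-bundles over $S$ form a smooth family. Extend
$p$ to a smooth family of sections with boundary values
$h_{j,\eps}^{-1}H^{\eps_j}_rh_jp(0)$. Then (B1) holds. Being spacelike, (B2)
and (B3) persist for small $\eps$ by compactness and transversality.
\end{proof}

\section{Main construction}\label{sec:main}

Fix the data of Theorem~\ref{constr} and direct the curves of $C'$. Over each
$S_i$ take the block given by Theorem~\ref{block} for $m=m_i$. The two sides
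of a curve $\gamma\in C'$ give normalizations $h^\pm$ and neat discs
$\Sigma^\pm\subset P$. Since $V_t$ commutes with $H_r$, the element $V_th^+$
is again a normalization, and its disc is $V_t\Sigma^+$. Taking $t$ large, we
arrange that $K(\Sigma^+)\cap K(\Sigma^-)=\emptyset$.

Now assign $\eps=0$ to both sides of each curve of $C$, and a small $\eps>0$
to both sides of each curve of $C'\setminus C$. Deform the blocks by
Lemma~\ref{deform}. The balls $K(\Sigma^\pm)$ remain disjoint. For
$\gamma\in C'$, let $W\subset Q_\eps$ be the closed region between $\Sigma^+$
and $\Sigma^-$, and call
\[\Pi_\eps^{-1}(W)/\langle H^\eps_1\rangle\]
the {\it neck} of $\gamma$. By (B1) and (B2), the maps $h^\pm\circ\dev$
identify its faces $\Pi_\eps^{-1}(\Sigma^\pm)/\langle H^\eps_1\rangle$ with
the corresponding faces of the compact disc bundles
$\overline E/\pi_1(S_i)$. By (B3), the block and the neck lie on opposite
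sides of each face.

Gluing along all faces therefore produces a manifold with boundary
$\overline N$, with charts in $\Hb$ and transition maps in $G$. Its interior
$N$ is a complex hyperbolic manifold. The necks with $\eps>0$ are compact. So
$\overline N$ is the union of a compact set and one {\it end} for each
$\gamma\in C$. This end has the form $U_\gamma/\langle H_1\rangle$, where
$U_\gamma$ is the preimage under $\Pi_0$ of the closure of the complement of a
large half-ball in $P$.

\begin{lem}\label{bundle}
The manifold $N$ is a plane bundle over $M$.
\end{lem}
\begin{proof}
By section~\ref{sec:flows}, $W\setminus\partial Q_\eps\cong\R^2\times[0,1]$.
Choose a section of $\Pi_\eps$ over $W$ which over $\Sigma^\pm$ is given by
the discs $h^\pm D(p(0))$. It identifies the part of the neck in $N$ with
$\R^2\times[0,1]\times\R/\Z$, the flow acting on the last factor. This is an
$\R^2$-bundle over an annulus, and its fibres over the boundary are those of
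the adjacent blocks. The surfaces $S_i$ and these annuli reassemble to $M$.
Using collars of the faces, we get a smooth oriented $\R^2$-bundle $N\to M$.
Its structure group reduces to $\mathrm{SO}(2)$, which is a deformation
retract of $\mathrm{Diff}^+(\R^2)$.
\end{proof}

Let $\rho\co\pi_1(M)=\pi_1(N)\to G$ be the holonomy, and let $\Gamma$ be its
image. The representation $\rho$ is assembled from the representations of the
blocks and the normalizations $h^\pm$, so it depends continuously on the
numbers $\eps$.

\section{Discreteness and geometrical finiteness}

\begin{lem}
The manifold $N$ is complete. Hence $\rho$ is discrete and faithful, and
$N=\HH/\Gamma$.
\end{lem}
\begin{proof}
Consider a path $[0,1)\to N$ of finite length. Suppose it accumulates at a
point of $\overline N$ as the parameter tends to $1$. A small neighbourhood of
that point is at positive distance from the frontier of a chart. So the path
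eventually stays in the chart, and converges in $N$ because $\HH$ is complete.
If there is no accumulation point, the path eventually stays in one end. The
part of the end in $N$ is a closed subset of the complete manifold
$\HH/\langle H_1\rangle$, so again the path converges.
\end{proof}

By \cite{Bow}, $\Gamma$ is geometrically finite if each of its limit points is
either conical or a bounded parabolic point. Also, a parabolic fixed point is
never conical.

\begin{thm}\label{gf}
The representation $\rho$ pinches $C$.
\end{thm}
\begin{proof}
The developing map of the universal cover of $\overline N$ is a local
diffeomorphism which is injective on the interior, hence injective. Its image
is $\HH\cup\Omega$ with $\Omega\subset\partial\HH$ open, and $\Gamma$ acts
properly on it. So $\Omega$ misses the limit set $\Lambda$.

Let $\xi\in\Lambda$ be nonconical, and let $r(t)$ be a geodesic ray to $\xi$.
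The projection of the ray leaves every compact subset of $N$. It cannot
accumulate on $\partial\overline N$ either. Indeed, suppose
$\gamma_nr(t_n)\to\zeta\in\Omega$ with $\gamma_n\in\Gamma$. The initial points
$\gamma_nr(0)$ stay away from $\zeta$, so the endpoints $\gamma_n\xi$ converge
to $\zeta$, contradicting $\gamma_n\xi\in\Lambda$.

Thus the projected ray eventually stays in the end of some $\gamma\in C$.
After conjugating, we may assume that $\rho(\gamma)=H_1$, that
$U_\gamma\subset\HH\cup\Omega$, and that the ray stays in $U_\gamma$. Since
$U_\gamma$ is closed in $Y$ and misses $\Lambda$, we get $\xi=\infty$.
Moreover $\Lambda\setminus\{\infty\}$ lies in $Y\setminus U_\gamma$, so its
quotient by $\langle H_1\rangle$ is compact. Hence $\xi$ is a bounded
parabolic point. Its stabilizer is a solvable, hence cyclic, subgroup of a
surface group. It is generated by $\rho(\gamma)$ because a simple closed curve
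is primitive.
\end{proof}

\section{Computing the Toledo invariant and the Euler number}

The Ricci form of $\HH$ is $-\frac32\omega$. Therefore, whenever
$N=\HH/\rho(\pi_1(M))$ for a discrete faithful $\rho$,
\begin{equation}\label{chern}
\langle c_1(N),[M]\rangle=-\tfrac32\tau(\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{constr}]
Choose a section of $N\to M$ which over each annulus is
$\{0\}\times[0,1]\times\R/\Z$, in the coordinates of Lemma~\ref{bundle}. Over
an annulus, the complex tangent bundle of $N$ and the vertical bundle have
flow-invariant trivializations, because it suffices to trivialize them over
$[0,1]$. On the boundary these are the trivializations that define the
invariants $c$ and $e$ of the blocks. So the necks contribute nothing, and
Theorem~\ref{block} gives
\[\langle c_1(N),[M]\rangle=-\sum m_i,\qquad
e(N)=\sum\bigl(|\chi(S_i)|-|m_i|\bigr)=2g-2-\sum|m_i|.\]
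By (\ref{chern}), $\tau(\rho)=\frac23\sum m_i$, and by Theorem~\ref{gf},
$\rho$ pinches $C$. Finally, give the curves of $C$ small positive values of
$\eps$ as well. The same arguments yield convex cocompact representations with
the same invariants, and these converge to $\rho$.
\end{proof}

\section{Bounding the Toledo invariant}

For distinct points $x,y,z\in\partial\HH$, represented by null vectors, the
Cartan invariant is
\[\A(x,y,z)=\arg\bigl(-\langle x,y\rangle\langle y,z\rangle
\langle z,x\rangle\bigr)\in[-\pi/2,\pi/2].\]
The integral of $\omega$ over a geodesic triangle defines an alternating
$G$-invariant cocycle on $\Hb^3$, which equals $2\A$ on such triples
\cite{Tol,Gol}.

To a parabolic $\gamma\in G$ we attach a number $\kappa(\gamma)\in[-1,1]$. If
$\gamma$ is conjugate to $H_1$, let $\kappa=0$. Otherwise $\gamma$ is
conjugate to $R_\kappa V_t$ for a unique $\kappa$ with $0<|\kappa|\le1$ and
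$\kappa t>0$. Note that $\kappa(\gamma^{-1})=-\kappa(\gamma)$.

\begin{lem}\label{kappa}
Let $\gamma$ be parabolic with fixed point $x$, and let
$\kappa=\kappa(\gamma)$.
\begin{enumerate}
\item[\rm(i)] The eigenvalue $\lambda$ on $x$ of a lift of $\gamma$ to
$\mathrm{SU}(2,1)$ satisfies $\lambda^3=e^{-2\pi i\kappa}$.
\item[\rm(ii)] If $\kappa>0$, then $\A(x,y,\gamma y)\le\pi/2-\pi\kappa$ for
every $y\in\partial\HH\setminus\{x\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements $H_r$ and $V_t$ have unipotent lifts, and $R_\kappa$ lifts to
$e^{-2\pi i\kappa/3}\mathrm{diag}(1,e^{2\pi i\kappa},1)$. This gives (i). For
(ii), let $\gamma=R_\kappa V_t$ with $t>0$, and
$y=(1,\zeta,|\zeta|^2/2+is)$. Then $\A(\infty,y,\gamma y)$ is the argument of
\[-\langle y,\gamma y\rangle=|\zeta|^2(1-e^{-2\pi i\kappa})-it
=2|\zeta|^2\sin(\pi\kappa)\,e^{i(\pi/2-\pi\kappa)}-it,\]
which lies between $-\pi/2$ and $\pi/2-\pi\kappa$.
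\end{proof}

Let $S$ be an oriented surface with $n\ge1$ punctures and $\chi(S)<0$. Let
$\rho\co\pi_1(S)\to G$ be faithful and parabolic at the punctures. An ideal
triangulation of $S$ has $2|\chi(S)|$ triangles. Send each ideal vertex of the
lifted triangulation to the fixed point of its stabilizer. Distinct vertices
have distinct images, since their stabilizers generate a nonsolvable group.
Define
\[T(S)=\frac1\pi\sum\A(x,y,z),\]
summing over one positively oriented lift of each triangle. Any two ideal
triangulations are related by flips \cite{Hat}, so by the cocycle identity
$T(S)$ does not depend on the triangulation.

List the triangles at a vertex $x$ over the $j$th puncture as
$(x,y_i,y_{i+1})$, $i\in\Z$, all positively oriented. Let $\gamma_j$ be the
generator of the stabilizer of $x$ with $\gamma_jy_i=y_{i+l}$ and $l>0$. Put
\[\kappa_j=\kappa(\rho(\gamma_j)),\qquad
m(S)=\tfrac32T(S)+\kappa_1+\dots+\kappa_n .\]

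\begin{lem}\label{int}
The number $m(S)$ is an integer.
\end{lem}
\begin{proof}
Lift $\rho$ to $\mathrm{SU}(2,1)$, and let $\lambda_j$ be the eigenvalue of
$\rho(\gamma_j)$ on its fixed point. We choose, equivariantly, a null vector
for each corner of each lifted triangle. At $x$, use one vector $\hat x$ for
the corners with $0\le i<l$; the corner with $i=l$ then gets
$\lambda_j\hat x$.

Multiply the Hermitian triple products of the triangles of $S$. Their number
is even, so the minus signs cancel. Each edge contributes two factors. These
are complex conjugate, except that each end of an edge at which the vector
jumps contributes an extra $\lambda_j$, as in
$\langle y_l,\hat x\rangle\langle\lambda_j\hat x,y_l\rangle$. There is one
jump at each puncture. Hence $e^{i\pi T(S)}=\prod\lambda_j$. Now take cubes
and apply Lemma~\ref{kappa}(i).
\end{proof}

\begin{thm}\label{mw}
We have $m(S)<\frac32|\chi(S)|$.
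\end{thm}
\begin{proof}
If $n\le2$, then $S$ has positive genus, so it has a connected triple cover to
which all peripheral loops lift. Passing to this cover multiplies $m$, $\chi$
and $n$ by $3$. We may therefore assume $n\ge3$.

Number the punctures so that $\kappa_1$ is the smallest of the $\kappa_j$.
Choose a triangulation in which each puncture $j\ge2$ meets just one edge,
coming from the first puncture. These punctures lie in distinct self-folded
triangles, with lifts of the form $(x,y,\gamma_jy)$. Apply
Lemma~\ref{kappa}(ii) to those with $\kappa_j>0$, and $\A\le\pi/2$ to all
other triangles. With $\kappa^+=\max(\kappa,0)$ we get
$T(S)\le|\chi(S)|-\sum_{j\ge2}\kappa_j^+$, that is,
\begin{equation}\label{est}
m(S)-\tfrac32|\chi(S)|\le
\kappa_1+\sum_{j\ge2}\bigl(\kappa_j-\tfrac32\kappa_j^+\bigr).
\end{equation}

Suppose $\kappa_1>0$. Then the right side is at most $\frac12(3-n)\kappa_1$,
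which is negative for $n\ge4$. For $n=3$ it is nonpositive. In that case
$\chi(S)$ is odd, so the left side is nonzero by Lemma~\ref{int}.

Suppose $\kappa_1\le0$. Then the right side is negative unless all $\kappa_j$
vanish. If they all vanish and the left side is zero, then every triangle has
$\A=\pi/2$. Normalize $x=\infty$ and $\rho(\gamma_1)=H_1$. The real part of
$-\langle y_i,y_{i+1}\rangle$ is half the squared distance between the
$w_1$-coordinates of $y_i$ and $y_{i+1}$. So all the $y_i$ have the same
$w_1$-coordinate, which contradicts $y_l=H_1y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S_1,\dots,S_k$ be the components of $M\setminus C$, and let $\bar m_i$ be
the largest integer less than $\frac32|\chi(S_i)|$. Then
$\sum\bar m_i=3g-3-\frac12k_{\rm odd}-k_{\rm even}$, so (a) says that
$\frac32|\tau|\le\sum\bar m_i$.

If (a) holds, write $\frac32\tau$ as a sum of integers $m_i$ of one sign with
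$|m_i|\le\bar m_i$. Theorem~\ref{constr} with $C'=C$ gives (c). Clearly (c)
implies (b).

Let $\rho$ be as in (b). Take ideal triangulations of the $S_i$. On each side
of each curve of $C$, insert one triangle having that curve as an edge. This
gives a decomposition of $M$ into triangles, with one vertex on each curve of
$C$. Map the lifted vertices equivariantly to $\Hb$, and sum the area cocycle
over the triangles of $M$. By the cocycle identity the sum does not depend on
the map, and for a map into $\HH$ it equals $2\pi\tau(\rho)$. If we send the
vertices to the parabolic fixed points, the inserted triangles are degenerate.
Hence $\tau(\rho)=\sum T(S_i)$.

The two sides of a curve of $C$ determine mutually inverse peripheral
elements, so their numbers $\kappa$ cancel. By Lemma~\ref{int} and
Theorem~\ref{mw},
\[\tfrac32\tau(\rho)=\sum m(S_i)\le\sum\bar m_i .\]
The same bound for the complex conjugate of $\rho$, whose Toledo invariant is
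$-\tau(\rho)$, gives (a).
\end{proof}

\section{Bounding the Euler number}

\begin{proof}[Proof of Theorem~\ref{euler}]
Suppose the two conditions hold. Extend $C$ to a pants decomposition $C'$,
which has $2g-2$ pieces. The conditions allow us to choose
$m_i\in\{-1,0,1\}$ with $\sum|m_i|=2g-2-e$ and $\sum m_i=\frac32\tau$. Now
apply Theorem~\ref{constr}.

Conversely, let $N=\HH/\Gamma$ be as in the statement. Modulo $2$ we have
$\langle c_1(N),[M]\rangle\equiv\chi(M)+e$, so the congruence follows from
(\ref{chern}).

W.~Sarem \cite[Theorem~1(a)]{Sar} proved that the quotient of $\HH$ by a
torsion-free, geometrically finite, Gromov hyperbolic group is holomorphically
convex. This applies to $N$. Compact complex curves in $N$ lie in the convex
core (see \cite[Section~1]{Sar}), and the core is a proper closed subset
because $\Gamma$ is not a lattice. Hence the Remmert reduction of $N$ is
two-dimensional. An irreducible compact curve is contracted by it, and so has
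negative self-intersection. This is impossible, since $H_2(N)=\Z[M]$ and
$e\ge0$. Thus $N$ has no compact curves, and is Stein.

The adjunction inequality \cite{LiM}, \cite[Appendix, Theorem~II]{For} states
that a smoothly embedded closed oriented surface of genus $g\ge1$ in a Stein
surface has self-intersection at most $2g-2-|c_1|$, where $c_1$ is evaluated
on the surface. For a section of $N\to M$ this is
$e\le2g-2-\frac32|\tau|$, by (\ref{chern}).
\end{proof}

\end{document}
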